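\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calH{\mathcal{H}}
\newcommand\calO{\mathcal{O}}
\newcommand\grb{\mathfrak{b}}
\newcommand\grg{\mathfrak{g}}
\newcommand\grt{\mathfrak{t}}
\newcommand\bG{\mathbf{G}}
\newcommand\bs{\mathbf{s}}
\newcommand\Mbar{\overline{M}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ev{\operatorname{ev}}

\begin{document}

\title[Quantum multiplication on the Springer resolution]{A short proof of the quantum multiplication formula for the Springer resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calB$ be the flag variety of a complex semisimple group. We give a short proof of the formula of Braverman, Maulik and Okounkov for equivariant quantum multiplication by divisors on $T^*\calB$. A degree count in a polynomial ring reduces the formula to its first-order part in the scaling weight. For each curve class, that part is determined by at most one torus-fixed stable map, whose tangent and obstruction weights cancel by Serre duality. We use no reduced virtual classes, deformations or stable envelopes, and we do not assume the case of $T^*\PP^1$.
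\end{abstract}

\maketitle

\section{Introduction}

Braverman, Maulik and Okounkov \cite{BMO} expressed the equivariant quantum cohomology of the Springer resolution in terms of the graded affine Hecke algebra. The purpose of this paper is to derive their formula from the ordinary localization theorem on the smooth moduli space of rational curves in the flag variety.

\subsection{The Springer resolution}\label{setup}

Let $G$ be a simply connected complex semisimple group, with a Borel subgroup $B$, a maximal torus $T\subset B$ and Weyl group $W$. Put
$$
\calB=G/B,\qquad o=[B]\in\calB,\qquad n=\dim\calB,\qquad X=T^*\calB .
$$
The group $\bG=G\times\CC^*$ acts on $X$, the second factor scaling the fibers with weight $t$. We take the positive roots $R_+$ to be the weights of $T_o\calB=\grg/\grb$, and we write $2\rho$ for their sum.

A weight $\lambda$ defines an equivariant divisor class $D_\lambda=c_1(G\times_B\CC_\lambda)$, and this notation extends linearly to $\lambda\in\grt^*$. We identify $H_2(X,\ZZ)$ with the coroot lattice by $D_\lambda\cdot\beta=(\lambda,\beta)$. With our choice of $R_+$, the positive coroots are effective.

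Cohomology has complex coefficients, and \emph{degree} means half of the cohomological degree. Restriction to $o$ gives an isomorphism
$$
H:=H^*_\bG(X)=H^*_\bG(\calB)\cong\Sym(\grt^*)[t],\qquad D_\lambda\mapsto\lambda .
$$
We write $w(\gamma)$ for the usual action of $w\in W$ on a polynomial $\gamma\in H$. Then $w(\gamma)$ is the restriction of the class $\gamma$ to the fixed point $wo$, and $H^*_\bG(\mathrm{pt})=H^W$.

\subsection{Quantum multiplication}

The quantum product is defined in terms of the equivariant Poincar\'e pairing and the genus $0$ equivariant Gromov--Witten invariants of $X$ by
$$
(\gamma\circ\gamma_1,\gamma_2)=\sum_{\beta\in H_2(X,\ZZ)}q^\beta\,
\langle\gamma,\gamma_1,\gamma_2\rangle^X_{0,3,\beta}.
$$
As $X$ is not compact, both sides are defined by localization; see Section \ref{twopoint}. The divisors generate $H$ over $\CC[t]$, so the operators $D_\lambda\circ$ determine the whole product.

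\subsection{Main result}

Let $x_\lambda$ be the operator of cup product with $D_\lambda$. For a simple root $\alpha_i$ with reflection $s_i$, set
\begin{equation}\label{DL}
\partial_i\gamma=\frac{\gamma-s_i(\gamma)}{\alpha_i},\qquad
\bs_i=s_i+t\,\partial_i=1+(t-\alpha_i)\,\partial_i .
\end{equation}
The operators $x_\lambda$ and $\bs_i$ give Lusztig's action \cite{Lus} of the graded affine Hecke algebra $\calH_t$ on $H^*_\bG(X)$. In particular, the $\bs_i$ define a second action of $W$ on $H$. We denote by $\bs_\alpha$ the operator by which the reflection $s_\alpha$ acts in it. We prove the main theorem of \cite{BMO}, which is Theorem 1.1 there.

\begin{thm}\label{formula}
For every $\lambda\in\grt^*$, we have the following equality of operators on $H^*_\bG(X)$:
$$
D_\lambda\circ\;=\;x_\lambda+t\sum_{\alpha\in R_+}(\lambda,\alpha^\vee)\,
\frac{q^{\alpha^\vee}}{1-q^{\alpha^\vee}}\,(\bs_\alpha-1).
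$$
\end{thm}

The idea is as follows. The coefficient of $q^\beta$ on either side has degree $1$ and preserves the ideal generated by the class of the zero section. Such an operator is determined by its reduction modulo $t^2$. In the localization formula, on the other hand, every noncontracted component of a stable map $f$ produces a factor of $t$, because it carries the invariant section $df$. So only maps with a single noncontracted component matter.

\subsection{The quantum connection}

Theorem \ref{formula} says that the quantum connection $d_\lambda-D_\lambda\circ$ is the affine Knizhnik--Zamolodchikov connection of the $\calH_t$-module $H$, in the normalization of \cite{BMO}. The descriptions of the quantum $D$-module and ring by the Calogero--Moser system \cite[Theorem 3.2]{BMO} are deduced from this statement and the work of Cherednik \cite{Cher} and Matsuo \cite{Mat}. That deduction is purely algebraic, and we have nothing to change in it.

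\subsection{Related work}

We know two earlier proofs of Theorem \ref{formula}. The original one \cite{BMO} constructs the reduced virtual class and pushes it forward to the Steinberg variety. It then compares this class with the virtual classes of one-parameter families in the Grothendieck resolution, and deforms these families to separate the roots. This leaves the case of $T^*\PP^1$, which is quoted from the literature.

The second proof is due to Su \cite{Su}, who treats all $T^*(G/P)$, and it is the closest to ours. Su computes in the stable basis of Maulik and Okounkov \cite{MO}, where a degree argument allows one to set $t=0$ in the reduced invariants and then localize. The inputs are the reduced class, the existence, duality and restriction formulas for stable bases, the vanishing theorem for broken curves of Okounkov and Pandharipande \cite[\S3.8.3]{OP}, and a weight computation based on \cite[Lemma 11.1.3]{MO}. A similar degree argument with stable envelopes was recently applied to shift operators in \cite{CCCL}. For slices in the affine Grassmannian, a leading-order computation in the fixed point basis was made by Viscardi \cite{Vis}; see the discussion in \cite[\S1.2.1]{Dan}.

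The plan of computing to first order in $t$ by localization thus comes from \cite{OP,MO,Su}, as does the use of the unit class to fix the diagonal term. The individual steps also have precedents. Lemma \ref{rigid} is a graded form of part of the description of Hecke algebras by Ginzburg, Kapranov and Vasserot \cite[Theorem 2.2 and Lemma 2.8]{GKV}, and our proof follows theirs. The bundle $E_1$ of Section \ref{twopoint} is used in \cite[\S8]{BMO} to study the limit $t\to\infty$. The sections in Lemma \ref{divisible} are dual to the cosections that underlie reduced classes and the vanishing of broken curves \cite{OP,KL}. The cancellation in Lemma \ref{cover} plays the role of \cite[Lemma 11.1.3]{MO}.

Our contribution is the observation that identity \eqref{swap}, which expresses the symmetry of the two marked points, puts the Gromov--Witten operators directly into the algebra considered in \cite{GKV}. This replaces both the Steinberg variety and the stable basis. The rest is then a computation with one vector bundle on a smooth proper stack, and the weights of this bundle never have to be found. The methods of \cite{BMO,MO} remain more general, since we use that $X$ is the cotangent bundle of a homogeneous space.

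\subsection{Organization of the paper}

Section \ref{hecke} contains the degree count. In Section \ref{GW} we list the standard facts about stable maps that we use, and write the two-point invariants of $X$ as an operator on $H$. In Section \ref{proof} we compute this operator modulo $t^2$ and deduce Theorem \ref{formula}.

\section{Hecke operators and the zero section}\label{hecke}

In this section we show that the operators of interest are determined by their lowest terms in $t$.

\subsection{An algebra of operators}

Consider the Euler classes
$$
\delta=e(T\calB)=\prod_{\alpha\in R_+}\alpha,\qquad
\Delta=e(T^*\calB)=\prod_{\alpha\in R_+}(t-\alpha).
$$
The second is the class of the zero section of $X$. By localization,
\begin{equation}\label{pairing}
\int_\calB\gamma=\sum_{w\in W}w(\gamma/\delta),\qquad
(\gamma_1,\gamma_2)=\int_\calB\frac{\gamma_1\gamma_2}{\Delta}.
\end{equation}
Let $\calA$ be the graded algebra of $H^W$-linear operators $A:H\to H$ such that $A(\Delta H)\subset\Delta H$.

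\begin{lem}\label{reflections}
The operator $\bs_\alpha$ is an element of $\calA$ of degree $0$, and it is congruent to $s_\alpha$ modulo $t$.
\end{lem}

\begin{proof}
Since $\bs_\alpha$ is a product of operators $\bs_i$, it suffices to treat these. Only the condition on $\Delta H$ is not visible in \eqref{DL}. The polynomial $\Delta/(t-\alpha_i)$ is $s_i$-invariant, so multiplication by it commutes with $\partial_i$. Hence
$(\bs_i-1)(\Delta\gamma)=\Delta\,\partial_i\big((t-\alpha_i)\gamma\big)$.
\end{proof}

\noindent{\bf Remark.}
Formula \eqref{DL} agrees with the description of Lusztig's action by correspondences. Let $\pi_i:\calB\to G/P_i$ be the $\PP^1$-fibration attached to $\alpha_i$. Then $Z_i=\pi_i^*T^*(G/P_i)$ is a divisor in $X$ of class $t-\alpha_i$. The correspondence $Z_i\times_{T^*(G/P_i)}Z_i$ therefore acts by $(t-\alpha_i)\pi_i^*\pi_{i*}=\bs_i-1$.

\subsection{The degree count}

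\begin{lem}\label{rigid}
An element of $\calA$ of negative degree is zero. Consequently, two elements of $\calA$ of degree $1$ which agree modulo $t^2$ are equal.
\end{lem}

\begin{proof}
By equivariant Poincar\'e duality for $\calB$, there are homogeneous bases $\{b_j\}$ and $\{b^j\}$ of $H$ over $H^W$ which are dual with respect to $\int_\calB$. They satisfy $\deg b_j+\deg b^j=n$. Apply an $H^W$-linear operator $A$ to the identity $\gamma=\sum_j b_j\int_\calB b^j\gamma$. By \eqref{pairing}, we get
\begin{equation}\label{kernel}
A\gamma=\sum_{w\in W}\kappa_w\,w(\gamma/\delta),\qquad
\kappa_w=\sum_j A(b_j)\,w(b^j)\in H .
\end{equation}
The first formula determines the $\kappa_w$ uniquely, because distinct automorphisms of a domain are linearly independent over its field of fractions. The second shows that
\begin{equation}\label{div1}
\alpha\ \text{ divides }\ \kappa_w-\kappa_{s_\alpha w}\qquad(\alpha\in R_+).
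\end{equation}
If $A\in\calA$, then \eqref{kernel} applies to the operator $\Delta^{-1}A\Delta$ as well. Its coefficients are $\kappa_w\,w(\Delta)/\Delta$, so
\begin{equation}\label{div2}
\Delta\ \text{ divides }\ \kappa_w\,w(\Delta).
\end{equation}

Now let $A\in\calA$ be homogeneous and nonzero, and choose $w$ of maximal length with $\kappa_w\neq0$. Let $\alpha\in R_+$. If $w^{-1}\alpha$ is positive, then $s_\alpha w$ is longer than $w$, and $\alpha$ divides $\kappa_w$ by \eqref{div1}. If $w^{-1}\alpha$ is negative, then $t-\alpha$ does not divide $w(\Delta)$, so it divides $\kappa_w$ by \eqref{div2}. We have found $n$ pairwise nonproportional linear factors of $\kappa_w$. Since $\deg\kappa_w=n+\deg A$, it follows that $\deg A\geq0$.

For the second assertion, divide the difference of the two operators by $t^2$. The quotient has degree $-1$, and it lies in $\calA$ because $t$ is coprime to $\Delta$.
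\end{proof}

\section{Preliminaries on stable maps}\label{GW}

From now on we fix an effective class $\beta\neq0$, and put
$$
M=\Mbar_{0,2}(\calB,\beta),\qquad r=c_1(T\calB)\cdot\beta=(2\rho,\beta).
$$
The integer $r$ is even, since $\rho$ is a weight. We write points of $M$ as maps $f:(C,p_1,p_2)\to\calB$, and we let $\ev_1,\ev_2:M\to\calB$ be the evaluation maps.

\subsection{Rational curves in $\calB$}\label{facts}

We use the following standard facts.

\smallskip
(a) The Deligne--Mumford stack $M$ is smooth and proper of dimension $n+r-1$ \cite{FP}. In particular, the Atiyah--Bott localization formula applies to it \cite{AB,Kon,GP}.

\smallskip
(b) The irreducible $T$-invariant curves in $\calB$ through $o$ are the curves $C_\alpha\cong\PP^1$ for $\alpha\in R_+$, where $C_\alpha$ joins $o$ to $s_\alpha o$ and has class $\alpha^\vee$. The other invariant curves are their $W$-translates \cite{FW}.

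\smallskip
(c) A $T$-fixed stable map sends nodes, marked points and contracted components to fixed points. Each noncontracted component is a cover $z\mapsto z^d$ of an invariant curve, with $0$ and $\infty$ lying over the fixed points. Every connected component $F$ of $M^T$ has a finite cover $\widetilde F$ which is a product of spaces $\Mbar_{0,m}$. Over $\widetilde F$ only the contracted parts of the domain vary, while the noncontracted components form constant families. See \cite{Kon}, and \cite{LS} for a class of targets that includes $\calB$.

\smallskip
As usual, it is a finite cover of $T$ that acts on the domain of a fixed map. This makes no difference in cohomology with complex coefficients.

\subsection{The two-point operator}\label{twopoint}

A complete curve in $X$ which is invariant under scaling lies in the zero section. So the $\CC^*$-fixed locus of $\Mbar_{0,2}(X,\beta)$ is $M$. Its virtual normal bundle is the $K$-theory class $N$ with fibers $H^0(C,f^*T^*\calB)-H^1(C,f^*T^*\calB)$. The definition of the invariants of $X$ by virtual localization \cite{GP} therefore reads
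\begin{equation}\label{def}
\langle\gamma_1,\gamma_2\rangle^X_{0,2,\beta}
=\int_M\frac{\ev_1^*\gamma_1\cdot\ev_2^*\gamma_2}{e(N)} .
\end{equation}

Since $T^*\calB$ is a subbundle of the trivial bundle $\calB\times\grg^*$, a section of $f^*T^*\calB$ which vanishes at one point is zero. Hence, for $i=1,2$, the spaces
$$
E_i|_f=H^1\big(C,f^*T^*\calB(-p_i)\big)
$$
form a $\bG$-equivariant vector bundle $E_i$ on $M$. It has rank $r$ by Riemann--Roch, and $\CC^*$ scales it with weight $t$. The exact sequence of restriction to $p_i$ gives $N=\ev_i^*T^*\calB-E_i$ in equivariant $K$-theory. Thus
\begin{equation}\label{swap}
\frac{e(E_1)}{\ev_1^*\Delta}=\frac1{e(N)}=\frac{e(E_2)}{\ev_2^*\Delta}.
\end{equation}
The classes $\ev_i^*\Delta$ are monic polynomials in $t$, so they are not zero divisors in $H^*_\bG(M)=H^*_G(M)[t]$, and we may clear denominators in \eqref{swap}.

Define an $H^W$-linear operator $Q_\beta:H\to H$ by
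$$
Q_\beta\gamma=\ev_{1*}\big(e(E_1)\cdot\ev_2^*\gamma\big).
$$
By \eqref{pairing}, \eqref{def} and \eqref{swap}, we have $(\gamma_1,Q_\beta\gamma_2)=\langle\gamma_1,\gamma_2\rangle^X_{0,2,\beta}$. The divisor equation then gives
\begin{equation}\label{divisor}
D_\lambda\circ\;=\;x_\lambda+\sum_{\beta\neq0}(\lambda,\beta)\,q^\beta\,Q_\beta ,
\end{equation}
where the sum runs over effective classes.

\begin{lem}\label{inA}
The operator $Q_\beta$ is an element of $\calA$ of degree $1$, and $Q_\beta1=0$.
\end{lem}

\begin{proof}
The bundle $E_1$ has rank $r$ and $\ev_1$ has relative dimension $r-1$, so $Q_\beta$ has degree $1$. By \eqref{swap} and the projection formula,
$$
Q_\beta(\Delta\gamma)=\Delta\cdot\ev_{1*}\big(e(E_2)\cdot\ev_2^*\gamma\big)\in\Delta H .
$$
The last assertion is the fundamental class axiom: both $E_1$ and $\ev_1$ are pulled back along the map $M\to\Mbar_{0,1}(\calB,\beta)$ forgetting $p_2$, which has relative dimension $1$.
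\end{proof}

\section{Proof of Theorem \ref{formula}}\label{proof}

By Lemmas \ref{rigid} and \ref{inA}, it remains to compute $Q_\beta$ modulo $t^2$.

\subsection{Localization}

Let $K$ be the field of fractions of $\Sym(\grt^*)$. As a polynomial, $Q_\beta\gamma$ is the restriction to $o$ of a pushforward along $\ev_1$. We compute it by the Atiyah--Bott formula for the action of $T$ on $M$:
\begin{equation}\label{loc}
Q_\beta\gamma=\sum_{w\in W}a_w\,w(\gamma),\qquad
a_w=\sum_F\ \delta\int_F\frac{e(E_1)}{e(N_{F/M})}.
\end{equation}
Here $F$ runs over the components of $M^T$ with $\ev_1(F)=o$ and $\ev_2(F)=wo$. The group $\CC^*$ acts trivially on $M$, so the denominators do not involve $t$. Thus the contribution of each $F$ lies in $K[t]$.

To study the numerators, we use Serre duality:
\begin{equation}\label{serre}
E_1^*|_f=H^0\big(C,f^*T\calB\otimes\omega_C(p_1)\big),
\end{equation}
where $\omega_C$ is the dualizing sheaf. This isomorphism holds in families and is $T$-equivariant.

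\begin{lem}\label{divisible}
If the maps in $F$ have $k$ noncontracted components, then the contribution of $F$ to \eqref{loc} lies in $t^kK[t]$.
\end{lem}

\begin{proof}
Let $C_1,\dots,C_k$ be these components. The differential of $f|_{C_j}$ is a nonzero section of $f^*T\calB\otimes\omega_{C_j}$ on $C_j$. It is $T$-invariant, because $f$ is equivariant. Having no poles at the nodes, it extends by zero to a section of $f^*T\calB\otimes\omega_C$ on $C$. We obtain $k$ invariant vectors in \eqref{serre}, which are linearly independent since they are supported on different components.

Over the cover $\widetilde F$ of Section \ref{facts}(c), the $C_j$ form constant families, so these vectors span a trivial subbundle of $E_1^*$ with trivial $T$-action. The corresponding quotient of $E_1$ has Euler class $t^k$. Hence $t^k$ divides $e(E_1)$ on $\widetilde F$. Finally, the integral over $F$ is a rational multiple of the integral over $\widetilde F$.
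\end{proof}

\subsection{Multiple covers}

\begin{lem}\label{cover}
Let $w\neq1$. Modulo $t^2K[t]$, we have $a_w\equiv t/d$ if $w=s_\alpha$ and $\beta=d\alpha^\vee$ for some $\alpha\in R_+$ and integer $d\geq1$, and $a_w\equiv0$ otherwise.
\end{lem}

\begin{proof}
By Lemma \ref{divisible}, we need only consider fixed maps with one noncontracted component. A maximal connected contracted subcurve would meet this component in a single node, as $C$ has genus $0$. By stability it would carry both marked points, which is impossible because $f(p_1)=o$ differs from $f(p_2)=wo$. So $C$ is irreducible. By Section \ref{facts}(b,c), the map is
$$
f:(\PP^1,0,\infty)\to C_\alpha,\qquad z\mapsto z^d,
$$
and we must have $w=s_\alpha$ and $\beta=d\alpha^\vee$. In that case there is exactly one such map. It is an isolated point of $M^T$, with automorphism group of order $d$.

We compare the tangent and obstruction spaces at $f$ by means of
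$$
V=H^0\big(C,f^*T\calB(-p_2)\big),\qquad v=df(z\partial_z)\in V .
$$
The invariant form $dz/z$ trivializes $\omega_C(p_1+p_2)$. Thus $\omega_C(p_1)\cong\calO_C(-p_2)$ equivariantly, and \eqref{serre} identifies $E_1^*|_f$ with $V$ as a representation of $T$. The vector $v$ is nonzero and invariant. Writing $\mu_1,\dots,\mu_{r-1}$ for the weights of $V/\CC v$, we get
$$
e(E_1|_f)=t\prod_{j=1}^{r-1}(t-\mu_j).
$$

The pointed curve $(\PP^1,0,\infty)$ is rigid, and its infinitesimal automorphisms are spanned by $z\partial_z$. So $T_fM=H^0(C,f^*T\calB)/\CC v$. Since $T\calB$ is globally generated, evaluation at $p_2$ gives an exact sequence
$$
0\to V/\CC v\to T_fM\to T_{s_\alpha o}\calB\to0 .
$$
The last term has Euler class $s_\alpha(\delta)=-\delta$, so $e(T_fM)=-\delta\prod_j\mu_j$. No $\mu_j$ is zero, because $f$ is an isolated fixed point of a smooth stack. The contribution of $f$ to $a_w$ is therefore
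$$
\frac{\delta}{d}\cdot\frac{e(E_1|_f)}{e(T_fM)}
=-\frac td\prod_{j=1}^{r-1}\frac{t-\mu_j}{\mu_j}
\equiv(-1)^r\,\frac td\pmod{t^2},
$$
and $r$ is even.
\end{proof}

\subsection{End of the proof}

No two positive coroots are proportional, so $\beta$ can be written as $d\alpha^\vee$ in at most one way.

\begin{prop}\label{Q}
If $\beta=d\alpha^\vee$ with $\alpha\in R_+$ and $d\geq1$, then $Q_\beta=\frac td(\bs_\alpha-1)$. For all other $\beta$, we have $Q_\beta=0$.
\end{prop}

\begin{proof}
Since $Q_\beta1=0$, the coefficients in \eqref{loc} sum to zero, and
$$
Q_\beta\gamma=\sum_{w\neq1}a_w\,\big(w(\gamma)-\gamma\big).
$$
Apply Lemma \ref{cover}, noting that $H\cap t^2K[t]=t^2H$. Modulo $t^2H$, we find that $Q_\beta\gamma$ equals $\frac td(s_\alpha(\gamma)-\gamma)$ in the first case and $0$ in the second. As $\bs_\alpha\equiv s_\alpha$ modulo $t$, the proposition holds modulo $t^2$. Both sides are elements of $\calA$ of degree $1$, by Lemmas \ref{reflections} and \ref{inA}. They are therefore equal, by Lemma \ref{rigid}.
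\end{proof}

Substituting Proposition \ref{Q} into \eqref{divisor}, we obtain
$$
D_\lambda\circ\;=\;x_\lambda+\sum_{\alpha\in R_+}\sum_{d\geq1}
(\lambda,d\alpha^\vee)\,q^{d\alpha^\vee}\,\frac td\,(\bs_\alpha-1).
$$
The factors of $d$ cancel, and summing the geometric series gives Theorem \ref{formula}. \qed

\end{document}
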